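\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Diag}{Diag}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\Sgot}{\mathfrak S}
\newcommand{\Agot}{\mathfrak A}
\newcommand{\Abar}{\overline A}
\newcommand{\Nbar}{\overline N}
\newcommand{\inv}{^{-1}}

\begin{document}
\title{Automorphisms of complex reflection groups, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55, 20F28}

\begin{abstract}
Marin and Michel proved that every automorphism of an irreducible complex
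reflection group other than $\Sgot_6$ is a central automorphism composed with
one that permutes the reflections. Their proof relies on machine computations.
We give a short proof which uses no computer, no character table and no
presentation. We also obtain by hand their description of the
reflection-preserving automorphisms in terms of the Galois group of the field
of definition.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $r$, and let $G\subset\GL(V)$ be
a finite irreducible group generated by its set $R$ of (pseudo)reflections.
The center $Z$ of $G$ is a group of scalars. We write $C$ for the normal
subgroup of $\Aut(G)$ formed by the \emph{central} automorphisms, those acting
trivially on $G/Z$, and $A$ for the stabilizer of $R$ in $\Aut(G)$. Our main
purpose is to give a simple proof of \cite[Theorem 1.1]{MM}:

\begin{theorem}\label{auts}
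Unless $G$ is the symmetric group $\Sgot_6$, we have $\Aut(G)=C\cdot A$, and
this product is semidirect when $r\ge3$.
\end{theorem}

Automorphisms of Weyl groups go back to Bannai \cite{Ba}; see \cite{FH} for
finite Coxeter groups. For the imprimitive groups, Shi and Wang \cite{SW}
described $A$, and Marberg \cite{Mar} gave formulas for all automorphisms. The
only proof of theorem \ref{auts} known to us is that of Marin and Michel. It
uses presentations of braid groups and three computer searches: through the
conjugacy classes of the exceptional groups, through their hyperplanes in rank
$2$, and through all automorphisms of thirteen small groups, four of them
imprimitive.

From their proof we keep the idea of splitting a linear character off an
automorphism, and the use of the diagonal subgroup in the infinite series. The
searches are replaced as follows. All groups of rank $2$ are handled by one
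argument on axes of rotation. In the infinite series we let the automorphism
move the diagonal subgroup and change basis, so that no group has to be set
aside. For the exceptional groups of higher rank we use a determinant, a
centralizer and a double count. The last is a form of the comparison of class
sizes familiar from $\Aut(\Sgot_n)$, which \cite{MM} carries out by machine. We
still need the Shephard--Todd classification; what we take from it is listed
in section \ref{background}.

The group $A$ can also be found by hand. Let $\chi_V$ be the character of $V$,
let $K$ be the field generated by its values and let $\Gamma=\Gal(K/\BQ)$. A
\emph{reflection representation} of $G$ is a faithful irreducible
representation in which all elements of $R$ act as reflections. Let
$N\subset A$ consist of the automorphisms induced by the normalizer of $G$ in
$\GL(V)$, and let $\Nbar\subset\Abar$ be the images of $N$ and $A$ in
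$\Out(G)$. The next two statements are \cite[Theorems 1.2 and 1.3]{MM}.

\begin{theorem}\label{refl}
The reflection representations of $G$ are the Galois conjugates of $V$.
\end{theorem}

\begin{theorem}\label{split}
There is a split exact sequence $1\to\Nbar\to\Abar\to\Gamma\to1$, where
$a\in A$ is sent to the element $\gamma$ such that
$\chi_V\circ a=\gamma(\chi_V)$.
\end{theorem}

Theorem \ref{auts} is proved in section \ref{structure}. Sections
\ref{representations} and \ref{Abar}, on which it does not depend, prove the
other two theorems. We do not revisit the results of \cite{MM} on the other
irreducible characters, on equivariant models, or on reducible groups.

\section{Background}\label{background}

We fix a $G$-invariant Hermitian product on $V$. A \emph{root} of a reflection
is a non-zero vector orthogonal to its hyperplane. For a hyperplane $H$, we
write $G_H$ for the cyclic group of elements of $G$ fixing $H$ pointwise; $H$
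is \emph{reflecting} if $G_H\ne1$. We denote by $\mu_n$ the group of $n$-th
roots of unity, and set $\zeta_n=e^{2i\pi/n}$.

The group $G(de,e,r)$ consists of the monomial matrices whose non-zero entries
lie in $\mu_{de}$ and have their product in $\mu_d$. A reflection of this group
is either diagonal, of order dividing $d$, or an involution which exchanges two
coordinate lines and fixes the others pointwise.

We use four classical results.
\begin{itemize}
\item[(a)] The pointwise stabilizer in $G$ of a subspace is generated by
reflections \cite{St}.
\item[(b)] A family of characters $G_H\to\BC^\times$ which is compatible with
conjugation extends to a linear character of $G$ \cite{Sta}.
\item[(c)] If $G$ permutes the summands of a decomposition of $V$ into at least
two non-zero subspaces, then these are lines, and in a suitable basis taken
from these lines $G$ is a group $G(de,e,r)$ with $de>1$ (see
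\cite[(2.2), (2.4)]{Co} and their proofs). Such a $G$ is called
\emph{imprimitive}.
\item[(d)] All automorphisms of $\Sgot_n$ are inner if $n\ne6$. The non-inner
automorphisms of $\Sgot_6$ send transpositions to products of three disjoint
transpositions \cite{Ho}.
\end{itemize}

A primitive group of rank $r\ge3$ is either $\Sgot_{r+1}$ or one of the groups
$G_n$ below \cite{ST,Co,LT}. The row $|G_H|$ has one entry for each orbit of
reflecting hyperplanes. The last row gives, where we need it, the type of the
group $P$ fixing a root.
$$
\setlength{\arraycolsep}{3.5pt}
\begin{array}{|c|ccccc|ccccc|ccccc|}
\hline
n&23&24&25&26&27&28&29&30&31&32&33&34&35&36&37\\
\hline
r&3&3&3&3&3&4&4&4&4&4&5&6&6&7&8\\
|G_H|&2&2&3&2,3&2&2,2&2&2&2&3&2&2&2&2&2\\
|Z|&2&2&3&6&6&2&4&2&4&6&2&6&1&2&2\\
P&&&&&&B_3&&&&G_{25}&D_4&G_{33}&A_5&D_6&E_7\\
\hline
\end{array}
$$
For the five groups of rank at least $5$ we shall use two more facts.
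\begin{itemize}
\item[(e)] The product of two non-commuting reflections has order $3$.
\item[(f)] The reflections of $P$ form one conjugacy class of $P$, with more
than $6$ elements (respectively $12$, $45$, $15$, $30$, $63$).
\end{itemize}
These are familiar for $G_{35},G_{36},G_{37}$, the Weyl groups $E_6,E_7,E_8$.
For $G_{34}$ they can be read from its roots \cite{CS}, which are the vectors
$e_i-\zeta_3^ae_j$ and $(\zeta_3^{a_1},\dots,\zeta_3^{a_6})/\sqrt{-3}$ with
$\sum a_i\equiv0\pmod3$. The roots orthogonal to $(1,\dots,1)$ give the $45$
reflections of $G_{33}$, and those also orthogonal to $e_1-e_2$ give the $12$
reflections of $D_4$.

\section{The structure of $\Aut(G)$}\label{structure}

In this section we prove theorem \ref{auts}. If $r=1$ then $G=Z$ and every
automorphism is central, so we assume $r\ge2$. We fix $\phi\in\Aut(G)$.

\subsection{A reduction}
We shall use the following observation: if the hyperplanes of $x,y\in R$ have a
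non-zero intersection and $x\inv y\in Z$, then $x=y$, since the scalar
$x\inv y$ fixes a non-zero vector. For $r\ge3$ the intersection is never zero,
so $C\cap A=1$. It remains to prove that $\phi\in C\cdot A$.

\begin{lemma}\label{reduction}
Suppose given a map $H\mapsto H'$ from reflecting hyperplanes to hyperplanes
such that
\begin{itemize}
\item[(i)] $(gH)'=\phi(g)H'$ for all $g\in G$;
\item[(ii)] $\phi(G_H)$ acts on $H'$ by scalars belonging to $Z$;
\item[(iii)] the map is injective if $r=2$.
\end{itemize}
Then $\phi\in C\cdot A$.
\end{lemma}

\begin{proof}
For $x\in G_H$ let $z(x)$ be the scalar by which $\phi(x)$ acts on $H'$. By (i)
and (b), $z$ extends to a linear character of $G$. Its values lie in $Z$
because $R$ generates $G$. Hence $f(g)=z(g)\inv\phi(g)$ defines an endomorphism
of $G$. If $1\ne x\in G_H$, then $f(x)$ fixes $H'$ pointwise, and $f(x)\neq1$
since $x$ is not central. So $f(x)$ is a reflection with hyperplane $H'$.

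If $x,y\in R$ and $f(x)=f(y)$, then $x\inv y\in Z$. When $r=2$, moreover, $x$
and $y$ have the same hyperplane by (iii). Thus $x=y$ by the observation above.
Therefore $f$ permutes $R$, so it is surjective and lies in $A$. Finally
$\phi\circ f\inv$ is central.
\end{proof}

When $r\ge3$, an element has at most one eigenspace of dimension $r-1$. Taking
for $H'$ this eigenspace of the image of a generator of $G_H$, we see that it
is enough to prove:
\begin{equation}\label{star}
\parbox{0.8\textwidth}{for every $s\in R$, the element $\phi(s)$ acts on some
hyperplane by a scalar belonging to $Z$.}
\end{equation}

\subsection{The groups of rank 2}\label{rank2}
Here $G/Z$ is a non-cyclic group of rotations of the sphere $\mathbb P(V)$, on
which orthogonal lines are antipodal. An \emph{axis} is the pair
$\{L,L^\perp\}$ of eigenlines of a non-central element of $G$. The stabilizer
$T$ of $L$ is also that of $L^\perp$, and it is the centralizer of each of its
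non-central elements. So $\phi$ permutes the groups $T$, and with them the
axes. The elements exchanging $L$ and $L^\perp$ are those of $N_G(T)-T$.

In a dihedral, tetrahedral, octahedral or icosahedral group, the two ends of an
axis are exchanged by some element, with two exceptions: the $2$-fold axes of a
dihedral group of twice odd order, and the $3$-fold axes of the tetrahedral
group. In both cases $T/Z$ is a Sylow subgroup of $G/Z$ of prime order.

\begin{lemma}\label{axes}
Let $H$ be a reflecting line and let $n=|G_H|$.
\begin{itemize}
\item[(i)] If $H^\perp$ is reflecting, then $|G_{H^\perp}|=n$ and
$\mu_n\subset Z$.
\item[(ii)] If $\mu_n\not\subset Z$, then $G_H$ is a Sylow subgroup of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), either $H$ and $H^\perp$ are conjugate, or $G_H$ and $G_{H^\perp}$ both
embed in the group $T/Z$ of prime order. In both cases they have the same
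order, and their product contains the scalars $\mu_n$. In (ii), $H^\perp$ is
not reflecting by (i), so it is not conjugate to $H$. Thus $n=|T/Z|$ is prime,
and $n$ divides neither $|G:T|$ nor $|Z|$.
\end{proof}

Choose an axis $\{H,H^\perp\}$, with $H$ reflecting, in each orbit of axes that
contain a reflecting line. Let $\{L,L^\perp\}$ be its image under $\phi$.
Whichever of the two lines is called $L$, the rule
$$(gH)'=\phi(g)L,\qquad (gH^\perp)'=\phi(g)L^\perp$$
is well defined, because $\phi$ respects the groups $T$ and $N_G(T)$. It
satisfies (i) and (iii) of lemma \ref{reduction}.

If $\mu_n\subset Z$, then (ii) holds for either choice of $L$, since $G_H$ and
$G_{H^\perp}$ have order dividing $n$. Otherwise $H^\perp$ is not reflecting
and $G_H$ is a Sylow subgroup. Then $\phi(G_H)$ is conjugate to $G_H$, so it
fixes a line pointwise, and we call this line $L$. In both cases lemma
\ref{reduction} applies, which proves theorem \ref{auts} for $r=2$.

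\subsection{The infinite series}
The symmetric groups are covered by (d). Let $G=G(de,e,r)$ with $de>1$ and
$r\ge3$, and let $D$ be its diagonal subgroup. The group $\phi(D)$ is normal,
abelian and not central, so it has at least two weight spaces, which $G$
permutes. By (c) they are lines $L_1,\dots,L_r$, and $G=G(d'e',e',r)$ in a
second basis taken from these lines. The diagonal subgroup for this basis
contains $\phi(D)$ and has the same index $r!$, so it equals $\phi(D)$. Hence
$\phi$ induces an automorphism of $\Sgot_r$, which sends the permutation of the
original coordinate lines by $g$ to the permutation of the $L_i$ by $\phi(g)$.

This automorphism is inner. If not, then $r=6$ by (d). Let $\phi(g)$ be the
permutation matrix of $(1,2)$ in the second basis. Its commutators with
$\phi(D)$ have the form $\Diag(x,x\inv,1,1,1,1)$, so the commutators of $g$
with $D$ lie in a cyclic group. But $g$ permutes the original coordinate lines
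as, say, $(1,2)(3,4)(5,6)$. With $\zeta=\zeta_{de}$, its commutators with
$$\Diag(\zeta,1,\zeta\inv,1,1,1)\quad\text{and}\quad
\Diag(\zeta,1,1,1,\zeta\inv,1)$$
both have order $de$, and only the first fixes the fifth basis vector. They
generate distinct subgroups of the same order, a contradiction.

We may thus number the $L_i$ so that $g$ and $\phi(g)$ induce the same
permutation. Let $s\in R$, and let $I$ be the set of indices of the coordinate
lines fixed pointwise by $s$. As $s$ commutes with the permutation matrices
supported on $I$, the element $\phi(s)$ acts by one and the same scalar $z$ on
all the $L_i$ with $i\in I$.

If $s$ is diagonal, then $|I|=r-1$ and $z\in\mu_d\subset Z$. Otherwise
$|I|=r-2$, $z=\pm1$, and the involution $z\phi(s)$ exchanges the two remaining
lines. It is therefore a reflection. Its non-zero entries in the second basis
lie in $\mu_{d'e'}$, because $z$ is an entry of $\phi(s)$, and their product is
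$1$. So $z\phi(s)\in G$, whence $z\in Z$. In both cases \eqref{star} holds.

\subsection{The exceptional groups}
Let $G$ be one of $G_{23},\dots,G_{37}$, let $s$ be a reflection, of order
$p\in\{2,3\}$, and let $g=\phi(s)$. Except for $G_{35}$ we have
$\mu_p\subset Z$, so it is enough to find an eigenspace of $g$ of dimension
$r-1$. The element $g$ is not scalar. Moreover
\begin{equation}\label{det}
\det g\ne1\qquad\text{if }G\ne G_{28}.
\end{equation}
Indeed, every reflection of order $p$ is then conjugate to a power of $s$. If
$\det g=1$, the group $\det G=\det\phi(G)$ is generated by elements of order
prime to $p$. This is impossible, since it contains $\det s$.

\subsubsection*{Rank 3}
By \eqref{det} the eigenvalues of $g$ are not $1,\zeta_3,\zeta_3^2$. As they
lie in $\mu_p$, two of them are equal.

\subsubsection*{Rank 4}
For $G_{29}$, $G_{30}$ and $G_{31}$, the eigenvalue $-1$ of the involution $g$
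has multiplicity $1$ or $3$ by \eqref{det}. For $G_{28}$ and $G_{32}$, the
stabilizer $P$ of a root of $s$ commutes with $s$. It contains a non-abelian
subgroup $Q$ whose irreducible representations have degree $1$ or $3$: take
$\Agot_4$ in $B_3$, and a non-abelian group of order $27$ in $G_{25}$. The
group $\phi(Q)$ stabilizes the eigenspaces of $g$ and is not abelian, so one of
them has dimension $3$.

\subsubsection*{Rank at least 5}
For an involution $w\in G$, let $U_w=\ker(w+1)$, let $k=\dim U_w$, and let
$\Sigma_w$ be the set of reflections having a root in $U_w$.

\begin{lemma}\label{involutions}
The element $w$ is a product of $k$ reflections with pairwise orthogonal roots.
If $k\le3$, these are the only elements of $\Sigma_w$.
\end{lemma}

\begin{proof}
By (a) applied to the fixed space of $w$, there exists $t\in\Sigma_w$. Then
$\ker(wt+1)$ is the orthogonal complement in $U_w$ of a root of $t$, and the
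first assertion follows by induction. Let $\alpha_1,\dots,\alpha_k$ be the unit
roots so obtained. Any unit root $\beta\in U_w$ satisfies
$\sum_i|\langle\beta,\alpha_i\rangle|^2=1$. If $\beta$ is proportional to no
$\alpha_i$, then each term is $0$ or $1/4$ by (e), so $k\ge4$.
\end{proof}

\begin{lemma}\label{count}
If $k\le3$ and $w$ has exactly $|R|$ conjugates, then $k=1$.
\end{lemma}

\begin{proof}
By lemma \ref{involutions}, $w$ and $\Sigma_w$ determine each other. So the
conjugates of $\Sigma_w$ are $|R|$ subsets of $R$, each with $k$ elements. As
$G$ is transitive on $R$, each reflection $t$ lies in exactly $k$ of them. The
other elements of these $k$ subsets form a set $X$ with $|X|\le k(k-1)\le6$.
This set consists of reflections of the stabilizer $P$ of a root of $t$, and it
is stable under $P$. By (f) it is empty, that is, $k=1$.
\end{proof}

The element $g=\phi(s)$ has $|R|$ conjugates, and $\dim U_g$ is odd by
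\eqref{det}. If $G\ne G_{35}$, then $-1\in G$ and $-g$ also has $|R|$
conjugates. Since $r\le8$ and $\dim U_g$ is odd, one of $U_g$, $U_{-g}$ has
dimension at most $3$. By lemma \ref{count}, one of $g$, $-g$ is a reflection.

If $G=G_{35}$, then $P=\Sgot_6$ contains at most three commuting reflections,
so $\dim U_g\le4$ by lemma \ref{involutions}. Being odd, this dimension is at
most $3$, and $g$ is a reflection by lemma \ref{count}.

This proves \eqref{star} in all cases, and with it theorem \ref{auts}.\qed

\begin{remark}
The count shows where the exception comes from. In $G=\Sgot_6$ the group
$P=\Sgot_4$ has exactly $6$ reflections, and the triple transpositions give
equality in $|X|\le k(k-1)$.
\end{remark}

\section{Reflection representations}\label{representations}

We now prove theorem \ref{refl}, which is clear for $r=1$. Let $V'$ be a
reflection representation, with character $\chi'$. Its Galois conjugates are
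reflection representations too, and we may replace $V'$ by one of them at any
time.

\subsection{The imprimitive groups}
Let $G=G(de,e,r)$ with $de>1$ and $r\ge2$. By (c) applied to $V'$, the weight
spaces of the diagonal subgroup $D$ in $V'$ are lines $L_i$, on which $G$
induces the full symmetric group. The kernel of this action is $D$, because $D$
is its own centralizer. So there are $r$ lines, and a non-diagonal reflection
exchanges two of them and fixes the others pointwise. By (d) we can number them
so that $G$ permutes them as it permutes the coordinate lines.

A diagonal reflection, non-trivial on the $i$-th coordinate, acts non-trivially
on just one of the lines, which is stable under its centralizer. If $r\ge3$
this line must be $L_i$; if $r=2$ we choose the numbering so that it is.

The stabilizer of the first coordinate line acts on it by a character $x$ with
image $\mu_{de}$. The kernel of $x$ is $G(de,e,r-1)$, which is generated by
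reflections acting trivially on $L_1$. So the stabilizer acts on $L_1$ by some
power $x^j$. Thus $V$ is induced from $x$ and $V'$ from $x^j$. As $V'$ is
faithful, $j$ is prime to $de$, and $V'$ is the conjugate of $V$ by
$\zeta_{de}\mapsto\zeta_{de}^j$.

\subsection{The primitive groups of rank 2}
Now $G/Z$ is $\Agot_4$, $\Sgot_4$ or $\Agot_5$, and $[G,G]$ is the full
preimage in $\SL(V)$ of its derived group. The element $-1\in[G,G]$ acts on
$V'$ as $-1$, with determinant $1$, so $\dim V'$ is even. As $G$ is generated
by at most three reflections \cite{ST}, we get $\dim V'=2$.

Up to conjugacy, $\Agot_4$ and $\Sgot_4$ have one embedding in $\PGL_2(\BC)$,
while $\Agot_5$ has two, exchanged by $\sqrt5\mapsto-\sqrt5$. So we may assume
that $V'$ is a twist $\lambda\otimes V$ by a linear character. Let
$K_0\subset K$ be $\BQ(\sqrt5)$ for $\Agot_5$, and $\BQ$ otherwise. The
conjugates of $V$ under $\Gal(K/K_0)$ are $[K:K_0]$ distinct twists of $V$. It
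suffices to show that at most $[K:K_0]$ twists are reflection representations.

On each $G_H$ the character $\lambda$ must be $1$ or $\det\inv$. If $H$ and
$H^\perp$ are both reflecting, the two choices must agree: otherwise the
scalars $\mu_n\subset G_HG_{H^\perp}$ of lemma \ref{axes} would act trivially.
So there are at most $2^c$ possibilities, where $c$ is the number of orbits of
axes containing a reflecting line. These orbits are distinguished by $|T/Z|$,
and each of them contributes an element to $K$.
\begin{itemize}
\item A $3$-fold or $5$-fold axis contributes $\zeta_3$ or $\zeta_5$, through
the trace of a reflection.
\item Any other axis carries a reflection $s$ of order $2$, and
$is\in\SL(V)$. If the image of $s$ lies in the derived group of $G/Z$, then
$is\in[G,G]$, so $i\in Z$ and $i\in K$.
\item The remaining case is a $2$-fold axis of $\Sgot_4$. Then the coset
$is[G,G]$ contains an element of trace $\sqrt2$, so $\sqrt{-2}\in K$.
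\end{itemize}
The $c$ elements obtained belong to $\{i,\zeta_3\}$, $\{\sqrt{-2},\zeta_3,i\}$
or $\{i,\zeta_3,\zeta_5\}$, according to $G/Z$. They generate linearly disjoint
quadratic extensions of $K_0$, so $[K:K_0]\ge2^c$.

\subsection{The primitive groups of higher rank}
We use the classical description of a reflection group by the Gram matrix of
its roots \cite{Cox,Co}. Suppose first that $G$ is neither $G_{26}$ nor
$G_{31}$. Then $G$ is generated by $r$ reflections $s_i$ of the same order,
whose graph of non-commuting pairs is as follows \cite{ST,Cox}.
\begin{itemize}
\item For $G_{25}$ and $G_{32}$ it is a chain, and $sts=tst$ on each edge.
\item For Coxeter groups it is a tree.
\item For $G_{24},G_{27},G_{29},G_{33},G_{34}$ it has a single cycle, which is
a triangle $s,t,u$.
\end{itemize}
In the last two cases the $s_i$ are involutions. The products $s_is_j$ with
$i<j$, and the product of $s$ with $tut$, have order at most $4$, except for
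exactly one of order $5$ in $G_{23}$, $G_{30}$ and $G_{27}$.

\begin{lemma}\label{gram}
Let $\psi$ be the character of a faithful representation of such a group, in
which the reflections act as reflections. Then $\psi-\psi(1)$ is a Galois
conjugate of $\chi_V-r$.
\end{lemma}

\begin{proof}
Make the representation unitary, and choose unit roots $\alpha_s$. Expanding a
word in the $s_i$ shows that $\psi-\psi(1)$ is determined by the non-trivial
eigenvalues of the $s_i$ and the Gram matrix of their roots. Put
$c(s,t)=|\langle\alpha_s,\alpha_t\rangle|^2$. Two commuting generators generate
a non-cyclic group, so their roots are orthogonal. Hence, up to rescaling the
roots, the Gram matrix is determined by the $c(s_i,s_j)$ and, if there is a
triangle, by
$\tau=\langle\alpha_s,\alpha_u\rangle\langle\alpha_u,\alpha_t\rangle
\langle\alpha_t,\alpha_s\rangle$.

For $G_{25}$ and $G_{32}$ the $s_i$ are conjugate, so their common eigenvalue
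agrees with that in $V$ up to complex conjugation. The relation $sts=tst$
forces $c(s,t)=1/3$.

For involutions whose product has order $n$, we have $c(s,t)=\cos^2(j\pi/n)$
with $j$ prime to $n$. This leaves one value if $n\le4$, and two Galois
conjugate values if $n=5$. After a Galois conjugation, the $c(s_i,s_j)$ and
$c(s,tut)$ are therefore the same as in $V$. Finally,
$$|\tau|^2=c(s,t)c(t,u)c(u,s),\qquad
c(s,tut)=c(s,u)+4c(s,t)c(t,u)-4\operatorname{Re}\tau,$$
so $\tau$ is the same as in $V$ up to complex conjugation.
\end{proof}

A non-trivial irreducible character $\chi'$ is determined by $\chi'-\chi'(1)$,
so the lemma proves the theorem for these groups. The case of
$G_{26}=G_{25}\times\{\pm1\}$ follows by restriction.

The group $G_{31}$ contains $G_{29}$ as a reflection subgroup. It has a normal
subgroup $Q\subset G_{29}$ of order $64$, which contains $-1$ and is
irreducible on $V$ \cite{LT}. By the lemma we may assume that
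$\chi'-\chi'(1)=\chi_V-4$ on $G_{29}$. Evaluating at $-1$ gives $\chi'(1)=4$,
so $\chi'=\chi_V$ on $G_{29}$. By Schur's lemma applied to $Q$, we get
$\chi'=\lambda\chi_V$ on $G_{31}$ for some linear character $\lambda$. For a
reflection $s\in G_{29}$ we have $\chi_V(s)\ne0$, so $\lambda(s)=1$. All
reflections of $G_{31}$ are conjugate, whence $\lambda=1$. This proves theorem
\ref{refl}.\qed

\section{The group $\Abar$}\label{Abar}

We prove theorem \ref{split}. For $a\in A$, the character $\chi_V\circ a$ is
that of a reflection representation. By theorem \ref{refl} it equals
$\gamma(\chi_V)$ for a unique $\gamma\in\Gamma$. This gives a homomorphism
$\Abar\to\Gamma$ with kernel $\Nbar$, and we have to find a section. For the
symmetric groups $\Gamma$ is trivial.

For the other groups $G(de,e,r)$ we argue as in \cite{MM}. The group
$\Gal(\BQ(\zeta_{de})/\BQ)$ acts on $G$ through the matrix entries. This is a
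section when $K=\BQ(\zeta_{de})$. Otherwise $G$ is dihedral and $K$ is the real
subfield. Complex conjugation then acts as an inner automorphism, so the map to
$\Abar$ factors through $\Gamma$.

An exceptional group is determined up to conjugacy, among primitive groups, by
its degrees and the orders of its reflections. Hence, for every automorphism
$\gamma$ of $\BC$, there is $x\in\GL(V)$ with $x\gamma(G)x\inv=G$ (see also
\cite[Theorem 8.32]{LT}). The automorphisms $g\mapsto x\gamma(g)x\inv$ show
that $\Abar\to\Gamma$ is onto.

By \cite[3.13]{BMM}, the group $\Nbar$ is trivial for all exceptional groups
but $G_5$, $G_7$ and $G_{28}$. In these three groups it has order $2$, and it
exchanges the two orbits of hyperplanes for which the $G_H$ have the same
order. The whole of $\Abar$ acts on this pair of orbits, and the kernel of that
action is a complement to $\Nbar$.\qed

\end{document}
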